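\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Capped Clustering without Additive Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\alpha$-capped $k$-center problem every point has a color, and no color may make up more than an $\alpha$ fraction of a cluster. The known polynomial-time constant-factor algorithms for general $\alpha$ allow clusters to exceed this cap by a few points. We give a combinatorial $18$-approximation that meets the cap exactly, for every $\alpha$ and any number of colors. For $\alpha=1/2$ we obtain ratio $3$.

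We also prove two lower bounds. There are fixed values of $\alpha$ for which every ratio below $3$ is NP-hard, even with two colors. If each color may have its own cap, then ratio $n^{1-\epsilon}$ is NP-hard, even on the line. So violation can be avoided under a common cap, and unless $\mathrm{P}=\mathrm{NP}$ it cannot be avoided in the general model of fair representation.
\end{abstract}

\section{Introduction}

A clustering often has to satisfy conditions on the composition of its clusters. Ahmadian, Epasto, Kumar, and Mahdian~\cite{AEKM} studied one of the simplest: the points are colored, and each color may occupy at most an $\alpha$ fraction of each cluster. The colors might be advertisers, news sources, or demographic groups. Their main theorem, for the $k$-center objective, finds a solution of cost at most three times the optimum in which a cluster may contain two more points of a color than the cap permits (one more if $1/\alpha$ is an integer).

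For a small cluster, such a violation can cancel the constraint altogether. Removing it is an arithmetic problem. A cluster of size $s$ can hold $\floor{\alpha s}$ points of a color, so some sizes use the cap much more efficiently than others, and the efficient sizes may be large. An algorithm must find enough clusters of these sizes wherever the optimum depends on them. A fractional solution does not see this issue.

\para{Our contributions}
We prove the following results. All algorithms are deterministic, run in polynomial time, open at most $k$ centers, and satisfy the caps exactly.
\begin{enumerate}
\item There is an $18$-approximation for $\alpha$-capped $k$-center, where $\alpha$ and the number of colors are part of the input (Theorem~\ref{thm:main}). To our knowledge, no constant ratio was known for general $\alpha$, even with two colors. The algorithm uses matchings, flows, and a dynamic program on a tree.
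\item For $\alpha=1/2$ there is a $3$-approximation (Theorem~\ref{thm:half}). The ratio in~\cite{AEKM} is $12$.
\item For infinitely many fixed $\alpha$, every ratio below $3$ is NP-hard with two colors (Theorem~\ref{thm:three}). The lower bound in~\cite{AEKM} is $2$.
\item If the cap may depend on the color, then for every $\epsilon>0$ ratio $n^{1-\epsilon}$ is NP-hard for $n$ points on the line (Theorem~\ref{thm:caps}).
\end{enumerate}
The first and last results settle whether a constant ratio is possible without violation, for a common cap and for arbitrary proportion bounds respectively. We do not determine the best constant for a common cap. It lies between $3$ and $18$, so the algorithm of~\cite{AEKM} still has the better ratio when violation is acceptable.

\para{Related work}
Chierichetti et al.~\cite{CKLV} introduced balanced clustering with two colors, where neither color may outnumber the other by more than a factor $t$. This is the two-color case of our problem with $\alpha=t/(t+1)$, and they gave a constant ratio for integer $t$. Bandyapadhyay et al.~\cite{BCFJ} extended that guarantee to pairwise balance among many colors, again for integer $t$. They also showed that their relaxation has integrality gap $\Omega(k)$ for non-integer $t$, already with two colors. Theorem~\ref{thm:main} covers two colors and every $t$. When every cluster must reproduce the global proportions exactly, constant ratios are known~\cite{RS}, the best being $5$~\cite{Bercea}; see~\cite{Arutyunova} for a version with outliers.

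Bercea et al.~\cite{Bercea} and Bera et al.~\cite{Bera} allow a separate lower and upper bound on the share of each color, and obtain constant ratios with additive violation. Harb and Lam~\cite{HL} satisfy the bounds in expectation. Esmaeili et al.~\cite{EBSD} point out that no true approximation is known in this model. Exact fairness has been achieved in time exponential in $k$~\cite{GJ} and, for $k$-median, in time exponential in the number of colors~\cite{DMV}. Theorem~\ref{thm:caps} rules out a polynomial-time constant-factor algorithm for $k$-center in this model, unless $\mathrm{P}=\mathrm{NP}$. The closest hardness results that we know concern different problems: a factor $3$ when the centers are prescribed~\cite{Bercea}, a factor $3$ for fair selection of the centers~\cite{Thejaswi}, and a factor $n^{1-\epsilon}$ for pairwise fair $k$-median when a point may have several colors~\cite{BCFJMV}.

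The closest algorithm to ours is that of Li, Yi, and Zhang~\cite{LYZ}, who partition a colored metric space into sets of at least $\ell$ points with distinct colors. Followed by a standard merging step, it gives an exact $4$-approximation for our problem when $1/\alpha$ is an integer. We take two ideas from them: the choice of anchors in Lemma~\ref{lem:anchors}, and the use of augmenting paths in Lemma~\ref{lem:assign}. Passing leftover points up a tree of well-separated representatives comes from the capacitated $k$-center algorithm of Khuller and Sussmann~\cite{KS}, and choosing representatives in order of priority goes back to Plesn\'ik~\cite{Plesnik}. Dynamic programs on trees are used for exactly fair $k$-median in~\cite{DMV,Vakilian}, with a logarithmic loss; the latter paper also describes each cluster by an integer quota. The new parts of our algorithm are the regrouping lemma (Lemma~\ref{lem:regroup}) and the local search that applies it to minimum cuts.

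\para{Outline of the paper}
Section~\ref{sec:prelim} defines the problem and records two elementary facts. Section~\ref{sec:general} gives the algorithm for general $\alpha$, and Section~\ref{sec:half} treats $\alpha=1/2$. Section~\ref{sec:hard} contains the lower bounds, and Section~\ref{sec:concl} lists what remains open.

\section{Model and Preliminaries}
\label{sec:prelim}

An instance consists of a set $D$ of $n$ points with a metric $d$, a partition of $D$ into color classes $D_c$, an integer $k\ge1$, and a rational $\alpha\in(0,1]$. A set $C\subseteq D$ is \emph{capped} if $|C\cap D_c|\le\alpha|C|$ for every color $c$. A solution opens at most $k$ centers in $D$ and assigns every point to one of them, so that the \emph{cluster} of points assigned to each center is capped. Its cost is the largest distance from a point to its center. We write $\lambda^*$ for the optimal cost and fix an optimal solution. Its clusters have diameter at most $2\lambda^*$.

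A disjoint union of capped sets is capped. Hence an instance is feasible if and only if $D$ is capped. We assume this, which implies $\alpha\ge1/n$. Our algorithms try each interpoint distance $\lambda$ (including $0$) in increasing order and stop at the first one that is not rejected. To prove ratio $\rho$, it suffices to show that every output is feasible and has cost at most $\rho\lambda$, and that no $\lambda\ge\lambda^*$ is rejected.

The bound $k$ enters only through the following standard step (cf.~\cite{HS,CKLV}). Suppose that $D$ is partitioned into capped sets, each within distance $R$ of a provisional center in $D$. To \emph{merge} them, open a maximal set of provisional centers at pairwise distance more than $2\lambda$. Assign each capped set to an open center within $2\lambda$ of its provisional center. Reject if more than $k$ centers are open.

\begin{lemma}\label{lem:merge}
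If merging does not reject, it gives a feasible solution of cost at most $R+2\lambda$. It does not reject when $\lambda\ge\lambda^*$.
\end{lemma}
\begin{proof}
The new clusters are disjoint unions of capped sets, and the cost bound is the triangle inequality. If $\lambda\ge\lambda^*$, each optimal cluster contains at most one open center.
\end{proof}

For an integer $s\ge0$, define
\[
g(s)=\lceil s/\alpha\rceil,\qquad \omega(s)=g(s)-s/\alpha .
\]
A set with at least $g(s)$ points, and at most $s$ of each color, is capped. We call $g(s)$ the \emph{demand} of $s$ and $\omega(s)\ge0$ its \emph{waste}. For a family $\cX$ of sets, put $g(\cX)=\sum_{X\in\cX}g(|X|)$. The function $g$ is subadditive, so joining sets never increases their total demand. Some ways of splitting are also free.

\begin{lemma}\label{lem:split}
Let $s_0,\dots,s_i$ be positive integers with sum $S$. If $1\le m\le S$ and $\omega(m)\le\omega(s_0)$, then
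\[
g(m)+g(S-m)\le g(s_0)+\dots+g(s_i).
\]
\end{lemma}
\begin{proof}
The integer $\sum_j g(s_j)-g(m)$ equals $(S-m)/\alpha+\sum_j\omega(s_j)-\omega(m)$. This is at least $(S-m)/\alpha$, and hence at least $g(S-m)$.
\end{proof}

\section{A general algorithm}
\label{sec:general}

\subsection{Outline}

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that, given a feasible instance of $\alpha$-capped $k$-center, returns a solution with at most $k$ centers and cost at most $18\lambda^*$ in which every cluster is capped.
\end{theorem}

Fix $\lambda$ and put $\delta=2\lambda$. We first select a set of \emph{anchors}. Each anchor will provide room for one nearby point of every color. We then partition the anchors into \emph{groups}. A group $G$ has room for $|G|$ points of each color, and it yields a capped cluster as soon as it collects $g(|G|)$ points in total.

A flow computation tests whether all groups can meet their demands. If they cannot, a minimum cut identifies a set of anchors that the optimal solution groups with smaller total demand. We regroup these anchors using the next lemma, and repeat. The lemma does not involve colors. It loses a constant factor in the radius and nothing in the demand.

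\begin{lemma}[Regrouping]\label{lem:regroup}
Given $Y\subseteq D$, one can compute in polynomial time a partition $\mathrm{Regroup}(Y)$ of $Y$, with a center in $Y$ for each part, such that:
\begin{enumerate}
\item[(i)] each part lies within distance $7\delta$ of its center;
\item[(ii)] $g(\mathrm{Regroup}(Y))\le g(\cX)$ for every partition $\cX$ of $Y$ into sets of diameter at most $\delta$.
\end{enumerate}
\end{lemma}

Sections~\ref{sec:anchors} and~\ref{sec:assign} derive the theorem from this lemma. Sections~\ref{sec:regroup} and~\ref{sec:analysis} prove the lemma.

\subsection{Finding the anchors}
\label{sec:anchors}

This step uses the exchange argument of Li, Yi, and Zhang~\cite{LYZ}.

\begin{lemma}\label{lem:anchors}
One can compute in polynomial time a set $W\subseteq D$ such that:
\begin{enumerate}
\item[(a)] any two points of $W$ within distance $\delta$ have the same color;
\item[(b)] for each color $c$, there is an injection $D_c\to W$ that moves each point by at most $\delta$.
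\end{enumerate}
\end{lemma}
\begin{proof}
Start from $W=\emptyset$, which satisfies (a). If (b) fails for $c$, a matching computation finds $X\subseteq D_c$ such that the set $X'$ of points of $W$ within $\delta$ of $X$ has $|X'|<|X|$. Replace $W$ by $(W\setminus X')\cup X$. This preserves (a), since $X$ has one color and is farther than $\delta$ from $W\setminus X'$. It also increases $|W|$, so there are at most $n$ replacements.
\end{proof}

\subsection{Assigning points to groups}
\label{sec:assign}

Let $\cG$ be a partition of $W$. A point is \emph{adjacent} to $G\in\cG$ if it is within $\delta$ of some anchor in $G$. The \emph{network of $\cG$} has the following arcs:
\begin{itemize}
\item from the source to each group $G$, with capacity $g(|G|)$;
\item from $G$ to a node $(G,c)$ for each color $c$, with capacity $|G|$;
\item from $(G,c)$ to each point of $D_c$ adjacent to $G$, with capacity $1$;
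\item from each point to the sink, with capacity $1$.
\end{itemize}

\begin{lemma}\label{lem:assign}
If the network has a flow of value $g(\cG)$, one can assign every point of $D$ to an adjacent group, in polynomial time, so that each group receives a capped set.
\end{lemma}
\begin{proof}
An integral flow of this value gives each group $G$ exactly $g(|G|)$ adjacent points, with at most $|G|$ of each color. Some points may be unassigned. Fix a color $c$, and consider the bipartite problem of assigning $D_c$ to adjacent groups with capacities $|G|$. By Lemma~\ref{lem:anchors}(b), it has a solution covering all of $D_c$. We can therefore complete the current assignment of $D_c$ by augmenting paths, and these never decrease the load of a group. After doing so for every color, $G$ has at least $g(|G|)$ points and at most $|G|$ of each color.
\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that $\lambda\ge\lambda^*$ and that the maximum flow is less than $g(\cG)$. Let $\cH\subseteq\cG$ be the groups on the source side of a minimum cut, and let $Y$ be their union. Then $Y$ has a partition $\cX$ into sets of diameter at most $\delta$ with $g(\cX)<g(\cH)$.
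\end{lemma}
\begin{proof}
The cut contains the source arcs of the groups outside $\cH$. Its other arcs therefore have total capacity less than $g(\cH)$, and they separate $\cH$ from the sink. Let $\cX$ consist of the nonempty sets $C\cap Y$, where $C$ ranges over the optimal clusters. It suffices to route at least $g(\cX)$ units of flow from the nodes of $\cH$ to the sink.

Let $C$ be an optimal cluster with $a=|C\cap Y|\ge1$, and let $q=\max_c|C\cap D_c|$. By Lemma~\ref{lem:anchors}(a), the anchors in $C$ have one color, so $a\le q\le\alpha|C|$. Select $\min(a,|C\cap D_c|)$ points of each color $c$ from $C$. The number selected is at least
\[
\sum_c\frac aq\,|C\cap D_c|=\frac{a|C|}{q}\ge\frac a\alpha .
\]
Being an integer, it is at least $g(a)$. For each anchor in $C\cap Y$, send $1/a$ units from its group to each selected point and on to the sink. The required arcs exist because $C$ has diameter at most $\delta$.

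Do this for all $C$. Each point carries at most one unit. Each anchor sends at most one unit to each color, so the arc from $G$ to $(G,c)$ carries at most $|G|$. The flow is thus feasible, and its value is at least $g(\cX)$.
\end{proof}

\begin{algorithm}[ht]
\caption{Capped-$k$-center$(D,d,k,\alpha,\lambda)$}\label{alg:main}
\begin{algorithmic}[1]
\State $W\gets$ the anchors of Lemma~\ref{lem:anchors}, with $\delta=2\lambda$
\State $\cG\gets$ the partition of $W$ into singletons, each being its own center
\While{the maximum flow in the network of $\cG$ is less than $g(\cG)$}
\State $\cH\gets$ the groups on the source side of a minimum cut
\State $\cH'\gets\mathrm{Regroup}(\bigcup\cH)$
\If{$g(\cH')\ge g(\cH)$} reject $\lambda$
\EndIf
\State $\cG\gets(\cG\setminus\cH)\cup\cH'$
\EndWhile
\State assign $D$ to the groups by Lemma~\ref{lem:assign}
\State merge the resulting sets, using the centers of the groups as provisional centers
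\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider Algorithm~\ref{alg:main}. The nonnegative integer $g(\cG)$ starts at $|W|\,g(1)\le n^2$ and decreases in each completed iteration, so the running time is polynomial. If $\lambda\ge\lambda^*$, then Lemmas~\ref{lem:cut} and~\ref{lem:regroup}(ii) give $g(\cH')<g(\cH)$ in every iteration. By Lemma~\ref{lem:merge}, the last step does not reject either.

Every group is an initial singleton or was produced by a single call to $\mathrm{Regroup}$. It therefore lies within $7\delta$ of its center, regardless of the number of iterations. The capped set assigned to it lies within $8\delta$ of that center. After merging, the cost is at most $9\delta=18\lambda$.
\end{proof}

If $1/\alpha$ is an integer, then $g$ is additive and the conclusion of Lemma~\ref{lem:cut} is impossible. For $\lambda\ge\lambda^*$ the groups then remain singletons, and the cost is at most $4\lambda$. This recovers the bound implicit in~\cite{LYZ}.

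\subsection{Regrouping the anchors}
\label{sec:regroup}

We now describe $\mathrm{Regroup}(Y)$ for nonempty $Y$.

\para{Levels}
For $m\ge1$, let $r(m)$ be the smallest $s\in\{1,\dots,m\}$ that minimizes $\omega(s)$ on this range. The function $r$ is nondecreasing, and $r(r(m))=r(m)$. For $p\in Y$, let
\[
N(p)=\{p'\in Y: d(p,p')\le\delta\},\qquad \ell(p)=r(|N(p)|).
\]
We call $\ell(p)$ the \emph{level} of $p$. It is the least wasteful size that fits in $N(p)$.

\para{Leaders and tokens}
Scan $Y$ in nonincreasing order of level. Make $p$ a \emph{leader} if it is farther than $2\delta$ from all earlier leaders. Each point $p$ then has a \emph{home}, which is a leader within distance $2\delta$ whose level is at least $\ell(p)$. The sets $N(v)$ of distinct leaders $v$ are disjoint.

For each leader $v$, let $T_v$ consist of $\ell(v)$ points of $N(v)$ with the \emph{smallest} levels, breaking ties arbitrarily. These are the \emph{tokens} of $v$. Let $M_v$ be the set of points with home $v$ that are not tokens of any leader. The sets $T_v$ and $M_v$ together partition $Y$.

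\para{The forest}
Join two leaders $u,v$ if $d(u,v)\le6\delta$, and give the edge weight $\min(\ell(u),\ell(v))$. Let $\cF$ be a maximum-weight spanning forest of this graph, with each tree rooted arbitrarily.

\para{The groups}
Each non-root leader $v$ hands $t_v\in\{0,\dots,\ell(v)\}$ of its own tokens to its parent. For a root, $t_v=0$. The group of $v$ consists of $M_v$, the tokens that $v$ keeps, and the tokens received from its children. Its size is
\begin{equation}\label{eq:size}
s_v=\ell(v)+|M_v|+\sum_{u\text{ child of }v}t_u-t_v .
\end{equation}
We choose the numbers $t_v$ to minimize $\sum_v g(s_v)$, and return the nonempty groups with their leaders as centers.

The minimum is found by dynamic programming. For each $v$ and each value of $t_v$, store the least total demand in the subtree of $v$. To compute these entries, add the children one at a time, keeping the least demand for each value of $\sum t_u\le n$. This takes polynomial time.

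A point in the group of $v$ is within $2\delta$ of $v$, or is a token of a child of $v$ and hence within $7\delta$. This proves Lemma~\ref{lem:regroup}(i).

\subsection{Analysis of the regrouping}
\label{sec:analysis}

Fix a partition $\cX$ of $Y$ into sets of diameter at most $\delta$. We transform it, without increasing its demand, into one of the candidates of the dynamic program. The intermediate sets can have large diameter, so we track a weaker property.

For $j\ge1$, let $\Gamma_j$ be the graph on $\{p\in Y:\ell(p)\ge j\}$ in which points within distance $2\delta$ are joined. Note that $\Gamma_{j'}\subseteq\Gamma_j$ when $j'\ge j$. A nonempty set $X\subseteq Y$ is \emph{linked} if it is contained in one connected component of $\Gamma_{|X|}$.

The first step shows that the tokens can be set aside at no cost.

\begin{lemma}\label{lem:tokens}
There is a partition $\cX'$ of $\bigcup_vM_v$ into linked sets such that
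\[
g(\cX')+\sum_v g(\ell(v))\le g(\cX).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}, splitting $r(s)$ points off a set of size $s$ does not increase the demand. Repeating this, we may assume that $r(|X|)=|X|$ for every part $X$. If $p\in X$, then $X\subseteq N(p)$, so $\ell(p)\ge r(|X|)=|X|$. Thus all parts are linked. For a leader $v$, let $X_v$ be the part containing $v$. Then
\begin{equation}\label{eq:own}
X_v\subseteq N(v),\qquad |X_v|\le\ell(v),\qquad \omega(\ell(v))\le\omega(|X_v|).
\end{equation}

We process the leaders one at a time. We maintain a partition of $Y$ of demand at most $g(\cX)$ with the following properties: $T_u$ is a part for each processed leader $u$, the original set $X_u$ is a part for each unprocessed leader $u$, and all parts other than these sets $T_u$ are linked.

To process $v$, list the parts other than $X_v$ that meet $T_v$ as $Z_1,\dots,Z_h$, in nonincreasing order of size. None of them is $T_u$ or the original $X_u$ for a leader $u\ne v$, since $N(u)$ and $N(v)$ are disjoint. In particular, they are linked. Let $i\ge0$ be the least index such that
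\[
S:=|X_v|+|Z_1|+\dots+|Z_i|\ge\ell(v).
\]
It exists because $X_v,Z_1,\dots,Z_h$ cover $T_v$. Put
\[
Q=(X_v\cup Z_1\cup\dots\cup Z_i)\setminus T_v .
\]
The sets $Z_{i+1},\dots,Z_h$ contain $\ell(v)-(S-|Q|)\le|Q|$ points of $T_v$. Replace these points by distinct points of $Q$, so that the sizes of these sets do not change. Let $R$ be the unused part of $Q$; it has $S-\ell(v)$ points. Finally, replace the parts $X_v,Z_1,\dots,Z_i$ by $T_v$ and $R$, omitting $R$ if it is empty. This gives a partition of $Y$. By~\eqref{eq:own} and Lemma~\ref{lem:split}, its demand has not increased.

It remains to check that the modified sets and $R$ are linked. For $1\le a\le h$, let $K_a$ be the component of $\Gamma_{|Z_a|}$ that contains the original $Z_a$, and pick $p_a\in Z_a\cap T_v$. We claim that
\begin{equation}\label{eq:pool}
(X_v\setminus T_v)\cup Z_1\cup\dots\cup Z_a\subseteq K_a .
\end{equation}
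A point of $X_v\setminus T_v$ is in $N(v)$, so it is within $2\delta$ of $p_a$. By the choice of the tokens, its level is at least $\ell(p_a)\ge|Z_a|$. Hence it is in $K_a$. For $b\le a$, the set $Z_b$ lies in one component of $\Gamma_{|Z_b|}\subseteq\Gamma_{|Z_a|}$, and $d(p_b,p_a)\le2\delta$. Hence $Z_b\subseteq K_a$, which proves~\eqref{eq:pool}.

For $a>i$, we get $Q\subseteq K_a$, so the modified $Z_a$ is linked. If $i=0$, then $S=\ell(v)$ by~\eqref{eq:own}, and $R$ is empty. If $i\ge1$, then $R\subseteq K_i$, and $|R|<|Z_i|$ by the minimality of $i$. So $R$ is linked whenever it is nonempty.

When all leaders have been processed, let $\cX'$ consist of the parts other than the sets $T_v$.
\end{proof}

The second step gathers each linked set at a single leader, moving few points across each edge of the forest.

\begin{lemma}\label{lem:forest}
Let $\cX'$ be a partition of $\bigcup_vM_v$ into linked sets. There are admissible numbers $t_v$ for which the sizes~\eqref{eq:size} satisfy
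\[
\sum_v g(s_v)\le g(\cX')+\sum_v g(\ell(v)).
\]
\end{lemma}
\begin{proof}
Let $\cF_j$ be the subforest of $\cF$ induced by the leaders of level at least $j$. Give each point of $M_v$ the \emph{position} $v$. We will change positions and exchange points between parts, keeping the size of each part fixed and maintaining the following invariant:
\begin{center}
$(*)$\quad the positions of the points of each part $X$ lie in one component of $\cF_{|X|}$.
\end{center}
The invariant holds initially. Indeed, two adjacent points of $\Gamma_j$ have homes of level at least $j$ at distance at most $6\delta$. So the homes of a linked set $X$ are connected by edges of weight at least $|X|$. Since $\cF$ has maximum weight, they are also connected by such edges in $\cF$.

Process the non-root leaders, children before parents. We also maintain that a part with a point at a processed leader has all its points there. Say that a part \emph{straddles} the current leader $v$ if it has a point at $v$ and a point elsewhere. Order the straddling parts by nonincreasing size.

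Suppose that two parts $X$ and $X'$ straddle $v$, with $X$ earlier in the order. Exchange a point of $X$ that is not at $v$ with a point of $X'$ that is at $v$. The part $X$ gains no new position. The part $X'$ gains a position in the component of $v$ in $\cF_{|X|}$, which is contained in the component of $v$ in $\cF_{|X'|}$. Thus $(*)$ is preserved. Each exchange moves a point at $v$ to an earlier part, so we eventually reach a state in which at most one part straddles $v$. The number of points at each position has not changed.

If no part straddles $v$, put $t_v=0$. Otherwise, let $X$ be the straddling part. It has a point at an unprocessed leader other than $v$, and this leader is not a descendant of $v$. By $(*)$, the edge from $v$ to its parent belongs to $\cF_{|X|}$. In particular, $|X|\le\ell(v)$. Move the points of $X$ that are at $v$ to the parent, and let $t_v\le\ell(v)$ be their number. Both invariants continue to hold.

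At the end, each part lies entirely at one leader. (A part that avoids all processed leaders lies at a single root, by $(*)$.) The number of points at $v$ is
\[
|M_v|+\sum_{u\text{ child of }v}t_u-t_v=s_v-\ell(v).
\]
By subadditivity, $g(s_v)$ is at most $g(\ell(v))$ plus the demand of the parts at $v$. Summing over $v$ proves the lemma.
\end{proof}

The positions in this proof serve only to determine the numbers $t_v$. The algorithm realizes the same sizes $s_v$ by moving tokens, each across at most one edge. By Lemmas~\ref{lem:tokens} and~\ref{lem:forest}, the minimum found by the dynamic program is at most $g(\cX)$. This proves Lemma~\ref{lem:regroup}(ii) and completes the proof of Theorem~\ref{thm:main}.

\section{An algorithm for $\alpha=1/2$}
\label{sec:half}

For $\alpha=1/2$, Ahmadian et al.\ decompose the points into \emph{caplets}, which are pairs or triples with distinct colors. We observe that an optimal decomposition can be computed. We use the following result of Cornu\'ejols, Hartvigsen, and Pulleyblank~\cite{CHP} (see also~\cite{CH}): given a graph and a list of some of its triangles, one can find in polynomial time a vertex-disjoint family of edges and listed triangles that covers as many vertices as possible.

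\begin{theorem}\label{thm:half}
There is a polynomial-time $3$-approximation for $(1/2)$-capped $k$-center, with any number of colors and no violation.
\end{theorem}
\begin{proof}
Call a caplet \emph{short} if it lies within distance $\lambda$ of some point of $D$. Form a graph on $D$ whose edges are the short pairs, and list the short triples, which are triangles of this graph. Use~\cite{CHP} to find a partition of $D$ into short caplets, and reject if there is none. Caplets are capped, so merging with $R=\lambda$ gives cost at most $3\lambda$.

Suppose that $\lambda\ge\lambda^*$, and let $C$ be a nonempty optimal cluster. Sort $C$ by color and deal it cyclically into $\floor{|C|/2}$ piles. Each pile has two or three points. Their colors are distinct, because no color occurs more than $\floor{|C|/2}$ times in $C$. The piles are therefore short caplets, and the required partition exists. Lemma~\ref{lem:merge} completes the proof.
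\end{proof}

\section{Hardness}
\label{sec:hard}

Both reductions use $k=n$, so the difficulty comes from the caps alone.

\subsection{A common cap}

\begin{theorem}\label{thm:three}
Fix an odd integer $L\ge643$ and let $\alpha=(L+1)/(2L)$. For instances of $\alpha$-capped $k$-center with two colors, it is NP-hard to distinguish $\lambda^*\le1$ from $\lambda^*\ge3$.
\end{theorem}

Call the colors red and blue. The \emph{excess} of a set is its number of red points minus its number of blue points, and the set is \emph{balanced} if its excess is zero. For this $\alpha$, a set $C$ is capped if and only if its excess is at most $|C|/L$ in absolute value.

Satisfiability is NP-complete for formulas with two or three literals per clause and at most three occurrences of each variable~\cite{Tovey}. Given such a formula with $K$ clauses, form the usual graph $G$ on the occurrences of literals, joining two occurrences if they share a clause or contradict each other. It has maximum degree at most $4$. The formula is satisfiable if and only if $G$ has an independent set of size $K$, and such a set has one vertex in each clause.

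\para{Construction}
We build a graph of \emph{sites}, each holding some points.
\begin{itemize}
\item Each clause $Q$ has a site $z_Q$ with one red point.
\item Each vertex $v$ of $G$, in clause $Q$, has three sites. The site $o_v$ has one red point. The site $y_v$ has one blue point and is adjacent to $o_v$ and $z_Q$. The site $b_v$ is adjacent to $o_v$ and has $(L-1)/2-80\deg(v)$ points of each color.
\item Each edge $uv$ of $G$ has four red \emph{wires} and four blue wires. A red wire has a \emph{middle} site with one red point, adjacent to a \emph{tip} with $19$ red points and to two \emph{ports} with $20$ blue points each. One port is also adjacent to $o_u$, and the other to $o_v$. In a blue wire the colors are exchanged.
\end{itemize}
Distinct points at the same site are at distance $1$. For points at different sites, use the graph distance between the sites, truncated at $3$. This is a metric.

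Let $Z_v$ be the set of points at $b_v$, at $o_v$, and at the ports adjacent to $o_v$. The sets $Z_v$ are disjoint, and each has size $L$ and excess $1$. The whole instance has excess $K$ and at least $KL$ points, so it is feasible. Theorem~\ref{thm:three} follows from the next two lemmas.

\begin{lemma}
If $G$ has an independent set $I$ of size $K$, then $\lambda^*\le1$.
\end{lemma}
\begin{proof}
Orient the edges of $G$ so that every edge meeting $I$ points to its endpoint in $I$. In each wire, give the port at the head $v$ to the center $o_v$. The rest of the wire is balanced, and we assign it to the middle. Assign $b_v$ and $o_v$ to $o_v$.

For $v\in I$, the cluster of $o_v$ is now $Z_v$, which is capped. We pair $y_v$ with the point at $z_Q$, where $Q$ is the clause of $v$, and center this pair at $z_Q$. For $v\notin I$, we add $y_v$ to the cluster of $o_v$, which makes that cluster balanced.
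\end{proof}

\begin{lemma}
If $\lambda^*<3$, then $G$ has an independent set of size $K$.
\end{lemma}
\begin{proof}
Take a solution of cost at most $2$. An unbalanced cluster has at least $L$ points. A center at a clause site, a tip, or a middle has at most $62$ points within distance $2$. So an unbalanced cluster is centered at $b_v$, $o_v$, $y_v$, or a port adjacent to $o_v$, for some $v$. We say that $v$ \emph{owns} it.

In these four cases, the number of points outside $Z_v$ within distance $2$ of the center is at most $1$, $34$, $4$, and $41$, respectively. The cluster therefore has fewer than $2L$ points, so its excess is $\pm1$. It also contains at least $L-41$ points of $Z_v$, so $v$ owns at most one cluster. Since the total excess is $K$, at least $K$ vertices own clusters. We show that they are independent.

Suppose that adjacent vertices $u$ and $v$ both own clusters. Let $P$ consist of $Z_u\cup Z_v$ and the points at $y_u$ and $y_v$. At most $2\cdot41+2=84$ points of $P$ lie outside the two owned clusters.

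A cluster that meets the tip of a wire of $uv$ has its center in that wire. It thus meets no other tip, and it is contained in the union of that wire and $P$. If it is unbalanced, it is one of the two owned clusters. Hence at least six of the eight tips meet only balanced clusters. The clusters meeting such a tip contain at least $19$ points of the opposite color. These points are in $P$, because the middle has the color of the tip and the ports are contained in $P$. This gives $6\cdot19>84$ points of $P$ outside the two owned clusters, a contradiction.
\end{proof}

\subsection{A separate cap for each color}

Now let each color $c$ have its own rational cap $\beta_c\in(0,1]$, and call $C$ capped if $|C\cap D_c|\le\beta_c|C|$ for all $c$. This is the model of~\cite{Bercea,Bera} with all lower bounds equal to zero. Disjoint unions of capped sets are still capped. Ratio $n$ is easy: the components of the graph joining points within distance $\lambda^*$ are unions of optimal clusters, and they have diameter at most $n\lambda^*$. Essentially nothing better is possible.

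\begin{theorem}\label{thm:caps}
For every fixed $\epsilon\in(0,1)$, it is NP-hard to approximate $k$-center with color-specific caps within a factor $n^{1-\epsilon}$, even when the points lie on a line and each point has exactly one color.
\end{theorem}

We reduce from Numerical Matching with Target Sums, which is strongly NP-complete~\cite[problem SP17]{GareyJohnson}. The input consists of positive integers $x_i,y_i,z_i$ for $1\le i\le N$, written in unary. The question is whether there are permutations $\pi,\tau$ with $x_i+y_{\pi(i)}=z_{\tau(i)}$ for all $i$. We may assume that $N\ge2$ and $\sum_i x_i+\sum_i y_i=\sum_i z_i$. Let $U$ be the least integer exceeding every $x_i+y_j$ and every $z_j$.

The instance will consist of $N$ large heaps of points, far apart and joined by thin paths. The caps are almost equal. Their small differences matter only for clusters as large as a heap, where rounding down makes the color counts record the cluster size modulo $3U$.

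\para{Construction}
For an integer $T\ge3$ to be chosen later, put
\[
w=3N(N-1)(T-1),\qquad \Lambda=12U(w+1),\qquad E=12U^2,\qquad b_i=E+x_i .
\]
There is a \emph{neutral} color with cap $1$. For each $c\in\{0,\dots,U-1\}$ there are two further colors $(1,c)$ and $(2,c)$, with caps
\[
\beta_{1,c}=\frac1{3U}\Bigl(1+\frac{c}{U\Lambda E}\Bigr),\qquad
\beta_{2,c}=\beta_{1,c}+\frac1{3U^2\Lambda}.
\]
A \emph{block} has one point of each non-neutral color and $U$ neutral points. It has size $3U$ and is capped. For $0\le y,z<U$, let $V_i(y,z)$ be the following vector of color counts:
\begin{align*}
\text{color }(1,c):&\quad \Lambda b_i+\floor{(y+c)/U},\\
\text{color }(2,c):&\quad \Lambda b_i+E/U+\floor{(z+c)/U},\\
\text{neutral}:&\quad U\Lambda b_i-E+2y-z.
\end{align*}
We will use Hermite's identity: for every integer $m$,
\begin{equation}\label{eq:hermite}
\sum_{c=0}^{U-1}\floor{(m+c)/U}=m .
\end{equation}
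It shows that the entries of $V_i(y,z)$ sum to $3U\Lambda b_i+3y$.

At position $iT$ on the line, place a \emph{heap} with color counts $V_i(y_i,z_i)$, for $1\le i\le N$. At every other integer position between $T$ and $NT$, place $3N$ blocks. There are $w$ blocks in total. (Coincident points can be separated by an arbitrarily small perturbation.)

\begin{lemma}\label{lem:floors}
Let $s=3U\Lambda b_i+a$ for an integer $0\le a\le\Lambda/4$, and put $\rho=\floor{a/3}$. Then
\[
\floor{\beta_{1,c}s}=\Lambda b_i+\floor{\frac{\rho+c}{U}},\qquad
\floor{\beta_{2,c}s}=\Lambda b_i+\frac EU+\floor{\frac{\rho+x_i+c}{U}}.
\]
\end{lemma}
\begin{proof}
Expanding the products gives
\[
\beta_{1,c}s=\Lambda b_i+\frac{a+3c+e_1}{3U},\qquad
\beta_{2,c}s=\Lambda b_i+\frac EU+\frac{a+3x_i+3c+e_1+e_2}{3U},
\]
where
\[
e_1=\frac{3cx_i}{E}+\frac{ca}{U\Lambda E}\in\bigl[0,\tfrac12\bigr],\qquad
e_2=\frac{a}{U\Lambda}\in\bigl[0,\tfrac14\bigr].
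\]
The other terms in the numerators are integers and $e_1+e_2<1$, so these errors do not affect the floors. Finally, $\floor{(a+3m)/(3U)}=\floor{(\rho+m)/U}$ for every integer $m$.
\end{proof}

\begin{lemma}\label{lem:yes}
If the permutations $\pi,\tau$ exist, there is a solution of cost at most $1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:floors} with $a=3y_{\pi(i)}$, a set with counts $V_i(y_{\pi(i)},z_{\tau(i)})$ is capped. Call this vector the \emph{target} of heap $i$. For each color, the targets and the heaps have the same total. A heap differs from its target by at most $1$ in a non-neutral color, and by at most $3U$ in the neutral color.

Fix a color, and let $\varphi_i$ be the total surplus of heaps $1,\dots,i$ over their targets. Move $\varphi_i$ points of this color one step to the right across each unit interval between $iT$ and $(i+1)T$, with a negative number meaning a move to the left. We have $|\varphi_i|\le N$ for a non-neutral color and $|\varphi_i|\le3UN$ for the neutral color. A position with blocks has at least this many points of the color, and a heap has at least twice as many. So each position can send its own points, and no point moves more than one step.

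After doing this for all colors, each heap position has its target and every other position has the counts of $3N$ blocks. Open a center at every occupied position.
\end{proof}

\begin{lemma}\label{lem:no}
If there is a solution of cost less than $T/2$, then the permutations $\pi,\tau$ exist.
\end{lemma}
\begin{proof}
No cluster meets two heaps. Let $C_i$ be the union of the clusters meeting heap $i$, and add all remaining clusters to $C_1$. The sets $C_i$ are capped and partition $D$. Each consists of heap $i$ and some points from blocks. Hence $|C_i|=3U\Lambda b_i+a_i$, where
\[
0\le a_i\le3y_i+3Uw\le\Lambda/4,\qquad \sum_i a_i=3\sum_i y_i+3Uw .
\]
Put $\rho_i=\floor{a_i/3}$, so that $\sum_i\rho_i\le\sum_i y_i+Uw$. Count the points of colors $(1,c)$ and $(2,c)$, and apply Lemma~\ref{lem:floors} to each $C_i$. For every $c$, we obtain
\begin{align}
w+\sum_i\floor{\frac{y_i+c}{U}}&\le\sum_i\floor{\frac{\rho_i+c}{U}},\label{eq:one}\\
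w+\sum_i\floor{\frac{z_i+c}{U}}&\le\sum_i\floor{\frac{\rho_i+x_i+c}{U}}.\label{eq:two}
\end{align}
By~\eqref{eq:hermite}, the sum of~\eqref{eq:one} over $c$ reads $Uw+\sum_i y_i\le\sum_i\rho_i$. This must be an equality, so~\eqref{eq:one} is an equality for each $c$. Since $\sum_i z_i=\sum_i x_i+\sum_i y_i$, the same argument shows that~\eqref{eq:two} is an equality for each $c$.

For $1\le c<U$, subtract the equality~\eqref{eq:one} for $c-1$ from the one for $c$. It follows that the residue $-c$ modulo $U$ occurs equally often among the $y_i$ and among the $\rho_i$. Both lists have length $N$, so this also holds for the residue $0$. Thus $\rho_i\equiv y_{\pi(i)}\pmod U$ for some permutation $\pi$. In the same way,~\eqref{eq:two} gives a permutation $\tau$ with $\rho_i+x_i\equiv z_{\tau(i)}\pmod U$. Therefore $x_i+y_{\pi(i)}\equiv z_{\tau(i)}\pmod U$. Both sides lie in $[0,U)$, so they are equal.
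\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caps}]
The number of points is at most $TP$, where $P$ is a polynomial in $N$ and $U$ that does not depend on $T$. Choose $T=(2P)^{\lceil1/\epsilon\rceil+1}$. The instance then has polynomial size, and $n^{1-\epsilon}\le T^{1-\epsilon}P<T/2$. If $D$ is not capped, the matching instance has no solution, by Lemma~\ref{lem:yes}. Otherwise the clustering instance is feasible. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, an $n^{1-\epsilon}$-approximation returns a solution of cost less than $T/2$ if and only if the matching instance has a solution.
\end{proof}

\section{Conclusions}
\label{sec:concl}

Under a common cap, over-representation can be excluded completely at a constant-factor loss in the radius. With a separate cap for each color, even a ratio of $n^{1-\epsilon}$ is NP-hard. The main remaining question is the optimal ratio for a common cap: we have not been able to decide whether ratio $3$ is achievable without violation for every $\alpha$. This is open even for $\alpha=1/3$, where the upper bound is $4$ and Theorem~\ref{thm:three} does not apply. The reduction for Theorem~\ref{thm:caps} uses a growing number of colors, so it also leaves open whether a constant ratio is possible for a fixed number of colors with different caps.

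\end{document}
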